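\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Quantiles and linear response for IFS]{Quantiles and linear response for iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kloeckner proved that Bernoulli convolutions are differentiable in the Wasserstein space at almost every parameter, and deduced a linear response formula. We give a short proof, in which the differentiation theorem of Ambrosio, Gigli and Savar\'e is replaced by Lebesgue's theorem on Lipschitz functions of one variable, applied to each quantile. The derivative turns out to be bounded, and we show that it exists whenever the measure has a density. We also give a self-contained proof of Kloeckner's general result for iterated function systems on $\R^n$.
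\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a complete separable metric space $(X,d)$, a family $\Phi=\{\phi_i : i\in I\}$ of continuous maps $X\to X$ such that $(i,x)\mapsto\phi_i(x)$ is measurable, and a probability measure $\eta$ on $I$. We call the pair $(\Phi,\eta)$ an \emph{iterated function system} (IFS). A Borel probability measure $\mu$ on $X$ is \emph{stationary} when
\[
\mu=\int(\phi_i)_*\mu\dd\eta(i).
\]

If the maps contract, uniformly \cite{Hut81} or on average \cite{BE88}, there is exactly one such measure, and one may ask how it moves when the IFS is perturbed. Kloeckner \cite{Klo22} gave an answer in terms of Wasserstein distances: along a Lipschitz curve of IFS on $\R^n$, at almost every parameter, the stationary measure is displaced to first order by a vector field. His headline result is the case of Bernoulli convolutions \cite[Corollary 1.1]{Klo22}, stated in slightly stronger form as Theorem \ref{t:main} below.

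Our main purpose is to give a short and elementary proof of this result. Every quantile of a Bernoulli convolution is a locally Lipschitz function of the parameter, so it has a derivative almost everywhere, and these derivatives form the required vector field. The whole argument is Section \ref{s:proof}. The general statements from which the result was originally deduced are not needed for it; we prove them separately, at full strength, in Sections \ref{s:stationary} and \ref{s:general}.

\subsection{Relation with earlier work}

The proof in \cite{Klo22} has four stages: a fixed point argument in the Wasserstein space (Theorem 3.1 there), a perturbation estimate (Theorem 6.1), a general linear response statement (Corollary 6.6), and Solomyak's theorem \cite{Sol95}. The third stage rests on the differentiation theory for curves of measures of Ambrosio, Gigli and Savar\'e \cite[Theorem 8.3.1 and Proposition 8.4.6]{AGS08}. That theory constructs a velocity field by duality, regularizes the continuity equation in order to follow its characteristics, and identifies the limits of rescaled optimal plans by strict convexity. Our proof of Theorem \ref{t:main} dispenses with the first three stages. We keep Solomyak's theorem, only to write the response as an integral against Lebesgue measure. This cannot be avoided, since such a formula implies absolute continuity (Remark \ref{r:necessary}).

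We know of no other proof of the Wasserstein expansion for Bernoulli convolutions. Recent works on their linear response concern different notions of derivative. Alves and Bahsoun \cite{AB26} differentiate at every parameter in the dual of $C^3$. Fu \cite{Fu26} studies H\"older observables, and records the chain rule for $C^1$ observables that we use in Section \ref{s:density}.

Quantile functions are a standard tool for transport on the line. In particular it is known that the velocity field of a curve of measures, composed with the quantile function, is the time derivative of the latter; see Gangbo, Nguyen and Tudorascu \cite{GNT09} and Amsaad and Tudorascu \cite{AT15}. What we do is take this identity as the \emph{definition} of the field. For Bernoulli convolutions the quantiles are Lipschitz one by one, and no theory is then required.

We claim no novelty for Section \ref{s:stationary}. It consists of the classical backward iteration \cite{Let86,BE88,DF99,WS04} and of Kloeckner's perturbation argument, written with random variables. In Section \ref{s:general} the vector field is constructed essentially as in \cite{AGS08}, and the use of the Hopf--Lax formula to bound a Wasserstein distance is borrowed from Kuwada \cite{Kuw10} and Gigli and Han \cite{GH15}. The step we have not seen elsewhere is to compose the Hopf--Lax function with a small drift. This gives the first order expansion in one computation, with neither characteristics nor limits of optimal plans.

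\subsection{The result for Bernoulli convolutions}

For $\lambda\in(0,1)$, the \emph{Bernoulli convolution} $\mu_\lambda$ is the stationary measure of the two maps
\[
\phi_0(x)=\lambda x,\qquad \phi_1(x)=\lambda x+1-\lambda,
\]
each chosen with probability $\frac12$. In other words, it is the law of
\[
Z_\lambda=(1-\lambda)\sum_{k\ge0}\omega_k\lambda^k\in[0,1],
\]
where the $\omega_k$ are independent and uniform in $\{0,1\}$. We write $\W_q$ for the Wasserstein distance of exponent $q$.

\begin{theo}\label{t:main}
There are Borel functions $(v_\lambda)_{\lambda\in(0,1)}$ with $|v_\lambda|\le1/(1-\lambda)$ such that, for Lebesgue-almost every $\lambda\in(0,1)$ and all $q\ge1$,
\begin{equation}\label{e:diff}
\W_q\big(\mu_{\lambda+\eps},(\Id+\eps v_\lambda)_*\mu_\lambda\big)=o(\eps)\qquad\text{as }\eps\to0.
\end{equation}
For almost every $\lambda\in(\frac12,1)$ there is $w_\lambda\in L^2([0,1])$ such that, for all $f\in C^1(\R)$,
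\begin{equation}\label{e:response}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=\lambda}\int f\dd\mu_t=\int_0^1f'(x)\,w_\lambda(x)\dd x.
\end{equation}
For almost every $\lambda>1/\sqrt2$ the function $w_\lambda$ is bounded, hence in every $L^q([0,1])$.
\end{theo}

\section{Notation, Wasserstein distances and quantiles}

For $q>0$ and a non-negative random variable $T$, put
\[
[T]_q=(\E\,T^q)^{\min(1,1/q)}.
\]
This quantity is countably subadditive, and multiplicative on independent factors. The \emph{Wasserstein distance} $\W_q(\nu_0,\nu_1)$ is the infimum of $[d(U,V)]_q$ over all pairs of random points $U,V$ with laws $\nu_0,\nu_1$. Such a pair is called a \emph{coupling}. We fix $x_0\in X$ and write $m^q(\nu)=\int d(x_0,x)^q\dd\nu(x)$; the distance $\W_q$ is finite between measures for which this moment is finite. We sometimes write $\nu(f)$ for $\int f\dd\nu$.

A real random variable $U$ has a distribution function $F_U(x)=\mathbb P(U\le x)$ and a \emph{quantile function} $Q_U(u)=\min\{x:F_U(x)\ge u\}$, where $u\in(0,1)$. We use two immediate consequences of the definition.
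\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} As a random variable on $(0,1)$ with Lebesgue measure, $Q_U$ has the same law as $U$. If this law has no atom, then $F_U(Q_U(u))=u$.
\item\label{Q2} If $|U-V|\le c$, then $F_U(x-c)\le F_V(x)\le F_U(x+c)$ for all $x$, and therefore $|Q_U-Q_V|\le c$.
\end{enumerate}

\section{Differentiation of quantiles and its consequences}

\subsection{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $F_\lambda$ and $Q_\lambda$ be the distribution and quantile functions of $Z_\lambda$. A dot denotes a derivative with respect to $\lambda$.

First recall why $\mu_\lambda$ has no atom. Otherwise, let $x$ be an atom of maximal mass. This mass is the average of those of $\phi_0^{-1}(x)$ and $\phi_1^{-1}(x)$, which are thus also maximal. By induction all the points $\lambda^{-k}x$ and $1-\lambda^{-k}(1-x)$ are atoms, so they lie in $[0,1]$. This forces both $x=0$ and $x=1$, a contradiction.

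The derivative
\[
\dot Z_\lambda=(1-\lambda)\sum_{k\ge1} k\omega_k\lambda^{k-1}-\sum_{k\ge0}\omega_k\lambda^k
\]
is a difference of two numbers in $[0,1/(1-\lambda)]$. Hence, by \ref{Q2},
\begin{equation}\label{e:lip}
|Q_s(u)-Q_t(u)|\le\frac{|s-t|}{1-\max(s,t)}\qquad\text{for all }s,t,u\in(0,1).
\end{equation}
By Lebesgue's theorem, for each $u$ the derivative $\dot Q_\lambda(u)$ exists for almost every $\lambda$. The set of pairs $(\lambda,u)$ at which it exists is Borel, as one can test this on rational increments. By Fubini's theorem, for almost every $\lambda$ it therefore exists for almost every $u$. Put $\dot Q_\lambda(u)=0$ at all other points of $(0,1)\times[0,1]$, and define
\[
v_\lambda=\dot Q_\lambda\circ F_\lambda .
\]
Then $|v_\lambda|\le1/(1-\lambda)$ by \eqref{e:lip}, and $v_\lambda\circ Q_\lambda=\dot Q_\lambda$ by \ref{Q1}.

Fix $\lambda$ such that $\dot Q_\lambda(u)$ is a true derivative for almost every $u$. On $(0,1)$, the functions $Q_{\lambda+\eps}$ and $Q_\lambda+\eps\dot Q_\lambda=(\Id+\eps v_\lambda)\circ Q_\lambda$ form a coupling of the two measures in \eqref{e:diff}. By \eqref{e:lip} and bounded convergence,
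\[
\W_q\big(\mu_{\lambda+\eps},(\Id+\eps v_\lambda)_*\mu_\lambda\big)
\le\big\|Q_{\lambda+\eps}-Q_\lambda-\eps\dot Q_\lambda\big\|_{L^q(0,1)}=o(\eps),
\]
which is \eqref{e:diff}. For $f\in C^1(\R)$, bounded convergence also gives
\[
\frac{\mathrm d}{\mathrm dt}\Big|_{t=\lambda}\int f\dd\mu_t
=\frac{\mathrm d}{\mathrm dt}\Big|_{t=\lambda}\int_0^1f(Q_t)\dd u
=\int_0^1f'(Q_\lambda)\,\dot Q_\lambda\dd u=\int f'v_\lambda\dd\mu_\lambda.
\]

Solomyak's theorem \cite[Theorem 1 and Corollary 1]{Sol95} states that $\mu_\lambda$ has a density $g_\lambda\in L^2$ for almost every $\lambda\in(\frac12,1)$, and that $g_\lambda$ is bounded for almost every $\lambda\in(1/\sqrt2,1)$. Since $v_\lambda$ is bounded, $w_\lambda=v_\lambda g_\lambda$ has all the stated properties.\qed

\subsection{Parameters with a density}\label{s:density}

This subsection is a complement, giving a formula for the field and locating the exceptional parameters. Its mechanism is that the centered part of a random velocity does not move an absolutely continuous measure to first order. Phenomena of this kind are known in the study of Wasserstein tangent cones; see \cite{Aus25} and the references there.

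\begin{prop}\label{p:density}
If $\mu_\lambda$ has a density $g$, then \eqref{e:diff} and \eqref{e:response} hold at $\lambda$, with $v_\lambda(x)=\E[\dot Z_\lambda\mid Z_\lambda=x]$ and $w_\lambda=v_\lambda g$.
\end{prop}

\begin{proof}
Write $Z=Z_\lambda$. Formula \eqref{e:response} is the chain rule
\begin{equation}\label{e:chain}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=\lambda}\E f(Z_t)=\E\big[f'(Z)\dot Z_\lambda\big].
\end{equation}
For \eqref{e:diff} we use that, for integrable random variables $U$ and $V$,
\begin{equation}\label{e:area}
\|Q_U-Q_V\|_{L^1(0,1)}=\|F_U-F_V\|_{L^1(\R)}\le\E|U-V|.
\end{equation}
Indeed both norms measure the area between the graphs of $F_U$ and $F_V$, and the inequality follows by integrating $|\mathbf 1_{U\le x}-\mathbf 1_{V\le x}|$.

For a bounded random variable $V$, let $h_V$ be the density of the signed measure $B\mapsto\E[V\mathbf 1_{Z\in B}]$. We claim that $(F_Z-F_{Z+\eps V})/\eps\to h_V$ in $L^1(\R)$. By \eqref{e:area}, both sides are $1$-Lipschitz functions of $V\in L^1(\mathbb P)$, so we may assume that $V$ takes finitely many values $a_j$. If $g_j$ is the density of $B\mapsto\mathbb P(V=a_j,\,Z\in B)$, then
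\[
\frac{F_Z(x)-F_{Z+\eps V}(x)}{\eps}=\sum_ja_j\int_0^1g_j(x-s\eps a_j)\dd s.
\]
This tends to $\sum_j a_jg_j=h_V$, since translations are continuous in $L^1$.

Now $\dot Z_\lambda$ and $v_\lambda(Z)$ have the same $h_V$, and $Z_{\lambda+\eps}=Z+\eps\dot Z_\lambda+O(\eps^2)$ uniformly. By the claim and \eqref{e:area}, the quantile functions of $Z_{\lambda+\eps}$ and $Z+\eps v_\lambda(Z)$ differ by $o(\eps)$ in $L^1$. By \ref{Q2} they differ by $O(\eps)$ uniformly. They thus differ by $o(\eps)$ in every $L^q$ with $1\le q<\infty$, and \eqref{e:diff} follows.
\end{proof}

Shmerkin \cite{Shm14} proved that $\mu_\lambda$ has a density for all $\lambda\in(\frac12,1)$ outside a set of Hausdorff dimension zero. Both \eqref{e:diff} and \eqref{e:response} therefore hold outside that set, with $w_\lambda\in L^1$.

\begin{rema}\label{r:necessary}
Conversely, suppose that \eqref{e:response} holds at $\lambda$ for some integrable $w_\lambda$ and all smooth compactly supported $f$. By \eqref{e:chain}, the measure $B\mapsto\E[\dot Z_\lambda\mathbf 1_{Z_\lambda\in B}]$ equals $w_\lambda\dd x$. It is absolutely continuous with respect to $\mu_\lambda$, and it is not zero, because $\int x^2\dd\mu_t=1/(2+2t)$ has a non-zero derivative. So $\mu_\lambda$ is not singular. Being either singular or absolutely continuous \cite{JW35}, it has a density. Any proof of \eqref{e:response} at almost every parameter must thus use, or reprove, Solomyak's absolute continuity theorem.
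\end{rema}

\section{The stationary measure and its dependence on the IFS}\label{s:stationary}

We return to a general IFS, and assume that for some $q>0$, $\rho\in(0,1)$ and $A>0$,
\begin{equation}\label{e:hyp}
\int d(\phi_i(x),\phi_i(y))^q\dd\eta(i)\le\rho\,d(x,y)^q\quad(x,y\in X),\qquad
\int d(x_0,\phi_i(x_0))^q\dd\eta(i)\le A.
\end{equation}
Set $\bar\rho=\rho^{\min(1,1/q)}$ and $\bar A=A^{\min(1,1/q)}$. The following is \cite[Theorem 3.1]{Klo22}, a variant of the theorem of Barnsley and Elton.

\begin{theo}\label{t:stationary}
Under \eqref{e:hyp} there is exactly one stationary probability measure $\mu$, and $m^q(\mu)\le A/(1-\bar\rho)^{\max(1,q)}$.
\end{theo}

\begin{proof}
Let $i_1,i_2,\dots$ be independent with law $\eta$, and let $\Pi_k=\phi_{i_1}\circ\dots\circ\phi_{i_k}$, with $\Pi_0=\Id$. Conditioning on the last index gives, by induction,
\[
\E\,d(\Pi_kx,\Pi_ky)^q\le\rho^kd(x,y)^q,\qquad\text{and then}\qquad \E\,d(\Pi_kx_0,\Pi_{k+1}x_0)^q\le\rho^kA.
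\]
Hence $\big[\sum_{k\ge0} d(\Pi_kx_0,\Pi_{k+1}x_0)\big]_q\le\bar A/(1-\bar\rho)$. So $\Pi_kx_0$ converges almost surely to some $Z$, whose law $\mu$ satisfies the moment bound. By continuity $Z=\phi_{i_1}(Z')$, where $Z'$ is built in the same way from $i_2,i_3,\dots$; thus $\mu$ is stationary.

For each $x$, the sum $\sum_kd(\Pi_kx,\Pi_kx_0)^q$ has finite expectation, so $\Pi_kx\to Z$ almost surely. If $\mu'$ is stationary and $f$ is bounded and continuous, then $\mu'(f)=\int\E f(\Pi_kx)\dd\mu'(x)\to\mu(f)$. Hence $\mu'=\mu$.
\end{proof}

Let $(\Psi,\theta)$ be a second IFS, with $\Psi=\{\psi_j\}$. Following \cite{Klo22}, put
\[
d_{x_0}(\phi,\psi)=\sup_{x\in X}\frac{d(\phi(x),\psi(x))}{1+d(x_0,x)},\qquad
\W_{x_0,q}\big((\Phi,\eta),(\Psi,\theta)\big)=\inf\,[d_{x_0}(\phi_i,\psi_j)]_q,
\]
where the infimum is over all couplings $(i,j)$ of $\eta$ and $\theta$.

\begin{theo}\label{t:close}
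Let $(\Phi,\eta)$ satisfy \eqref{e:hyp} and have stationary measure $\mu$. If $\nu$ is stationary for $(\Psi,\theta)$ and $m^q(\nu)<\infty$, then
\[
\W_q(\mu,\nu)\le\frac{1+m^q(\nu)^{\min(1,1/q)}}{1-\bar\rho}\,\W_{x_0,q}\big((\Phi,\eta),(\Psi,\theta)\big).
\]
In particular, among the IFS satisfying \eqref{e:hyp} with given $q,\rho,A$, the stationary measure is a Lipschitz function of the IFS.
\end{theo}

This contains \cite[Theorem 6.1]{Klo22}, since $1+m^{1/q}\le2^{1-1/q}(1+m)^{1/q}$ when $q>1$.

\begin{proof}
Take a coupling $(U,V)$ of $\mu,\nu$ and an independent coupling $(i,j)$ of $\eta,\theta$. Then $(\phi_i(U),\psi_j(V))$ is again a coupling of $\mu,\nu$. Passing through $\phi_i(V)$, we get
\[
\W_q(\mu,\nu)\le\bar\rho\,[d(U,V)]_q+[d_{x_0}(\phi_i,\psi_j)]_q\,\big(1+[d(x_0,V)]_q\big).
\]
Take the infimum over both couplings and subtract the finite number $\bar\rho\W_q(\mu,\nu)$. The last claim follows from the moment bound of Theorem \ref{t:stationary}.
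\end{proof}

\section{Linear response in any dimension}\label{s:general}

Let now $X=\R^n$, $x_0=0$, $q>1$ and $p=q/(q-1)$. We prove \cite[Corollary 6.6]{Klo22} without appealing to the results of \cite{AGS08}.

\begin{theo}\label{t:general}
Let $(\Phi_t,\eta_t)_{t\in[a,b]}$ be a curve of IFS on $\R^n$ which is Lipschitz for $\W_{0,q}$ and satisfies \eqref{e:hyp} with constants independent of $t$. Let $\mu_t$ be the stationary measures. There is a Borel vector field $(t,x)\mapsto v_t(x)$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i:grad} For almost every $t$, we have $v_t\in L^q(\mu_t)$, and $|v_t|^{q-2}v_t$ is a limit in $L^p(\mu_t)$ of gradients of functions in $C_c^\infty(\R^n)$.
\item\label{i:ce} Extend $\mu_t$ by $\mu_a$ for $t<a$ and by $\mu_b$ for $t>b$, with $v_t=0$ there. Then
\[
\int_\R\int(\partial_tG+\nabla G\cdot v_t)\dd\mu_t\dd t=0\qquad\text{for all }G\in C_c^\infty(\R\times\R^n).
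\]
\item\label{i:diff} For almost every $t$, we have $\W_q\big(\mu_{t+\eps},(\Id+\eps v_t)_*\mu_t\big)=o(\eps)$, and
\[
\frac{\mathrm d}{\mathrm dt}\int f\dd\mu_t=\int\nabla f\cdot v_t\dd\mu_t\qquad\text{for all }f\in C_c^\infty(\R^n).
\]
\end{enumerate}
\end{theo}

\subsection{Smooth subsolutions}

The only result we quote from transport theory is the Kantorovich duality \cite[Theorem 5.10]{Vil09}: $\W_q(\nu_0,\nu_1)^q$ is the supremum of $\nu_1(f_1)-\nu_0(f_0)$ over bounded continuous functions such that $f_1(y)-f_0(x)\le|y-x|^q$ for all $x,y$. We need a well-known dynamic form of it.

Call $H(s,y)=H_s(y)$ a \emph{subsolution} if it is smooth near $[0,1]\times\R^n$, is bounded with bounded first derivatives, and satisfies
\begin{equation}\label{e:sub}
\partial_sH+\nabla H\cdot z\le|z|^q\qquad\text{for all }z\in\R^n.
\end{equation}

\begin{lemm}\label{l:dual}
We have $\W_q(\nu_0,\nu_1)^q\le\sup_H\big(\nu_1(H_1)-\nu_0(H_0)\big)$, where $H$ ranges over subsolutions.
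\end{lemm}

\begin{proof}
Given $f_0,f_1$ as above, consider for $s>0$ the Hopf--Lax function
\[
K(s,y)=\inf_{z'\in\R^n}\big(f_0(y-sz')+s|z'|^q\big).
\]
It satisfies $\inf f_0\le K(s,\cdot)\le f_0$ and $K(1,\cdot)\ge f_1$. It is continuous, since only the $z'$ with $s|z'|^q\le2\|f_0\|_\infty$ matter. For $h>0$, testing with $(sz'+hz)/(s+h)$ and using the convexity of $|\cdot|^q$ gives
\[
K(s+h,y+hz)\le K(s,y)+h|z|^q.
\]
Let $\kappa$ be a smooth probability density with compact support in $(0,\infty)\times\R^n$, and put
\[
H^\delta(s,y)=\iint K(s+\delta\sigma,y+\delta\zeta)\,\kappa(\sigma,\zeta)\dd\sigma\dd\zeta .
\]
This function inherits the last inequality; dividing by $h\to0$ shows that it is a subsolution. As $\delta\to0$ we have $\lim H^\delta_1\ge f_1$ and $\limsup H^\delta_0\le f_0$ pointwise, with uniform bounds. Fatou's lemma and the Kantorovich duality conclude the proof.
\end{proof}

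\subsection{Proof of Theorem \ref{t:general}}

By Theorem \ref{t:close}, there is $L$ such that $\W_q(\mu_s,\mu_t)\le L|s-t|$; nothing else about the IFS will be used. Let $M$ be the measure $\mathrm d\mu_t\dd t$ on $[a,b]\times\R^n$.

\subsubsection*{The vector field}
Let $G\in C_c^\infty(\R\times\R^n)$, $G_t=G(t,\cdot)$ and $r=\min(q,2)>1$. Taylor's formula gives $|G_t(x+z)-G_t(x)-\nabla G_t(x)\cdot z|\le C\min(|z|,|z|^2)\le C|z|^r$. Integrating along couplings and applying H\"older's inequality, we get for $h>0$
\[
|\mu_{t+h}(G_t)-\mu_t(G_t)|\le Lh\,\|\nabla G_t\|_{L^p(\mu_t)}+C(Lh)^r,
\]
and the left-hand side vanishes unless $t\in[a-h,b]$. A change of variable in $t$ shows that
\[
-\int_\R\int\partial_tG\dd\mu_t\dd t=\lim_{h\downarrow0}\int_\R\frac{\mu_{t+h}(G_t)-\mu_t(G_t)}h\dd t,
\]
so this number is at most $L(b-a)^{1/q}\|\nabla G\|_{L^p(M)}$ in absolute value. It therefore defines a bounded linear form $\ell(\nabla G)$, which extends to the closure $\mathcal G$ of these gradients in $L^p(M;\R^n)$.

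The continuous, convex and coercive function $\xi\mapsto\frac1p\|\xi\|_{L^p(M)}^p-\ell(\xi)$ has a minimizer $\xi$ on the reflexive space $\mathcal G$. Put $v=|\xi|^{p-2}\xi\in L^q(M;\R^n)$. The first variation reads $\int v\cdot\nabla G\dd M=\ell(\nabla G)$, which is \ref{i:ce}. Moreover $|v|^{q-2}v=\xi$ is a limit in $L^p(M)$ of gradients, and a subsequence of these converges in $L^p(\mu_t)$ for almost every $t$. This is \ref{i:grad}.

\subsubsection*{The expansion}
Let $G$ be smooth, and bounded with bounded first derivatives, near the strip between two times $t,t+\eps\in(a,b)$. Then
\begin{equation}\label{e:integrated}
\mu_{t+\eps}(G_{t+\eps})-\mu_t(G_t)=\int_t^{t+\eps}\!\!\int(\partial_\tau G+\nabla G\cdot v_\tau)\dd\mu_\tau\dd\tau .
\end{equation}
This follows from \ref{i:ce} by cutting $G$ off in space and time, because $v\in L^1(M)$ and $\tau\mapsto\mu_\tau(G_\tau)$ is continuous.

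Given $u\in C_c^\infty(\R^n;\R^n)$ and a subsolution $H$, we apply \eqref{e:integrated} to
\[
G(t+s\eps,x)=H\big(s,\;x+(1-s)\eps u(x)\big),\qquad s\in[0,1].
\]
The left-hand side is $\mu_{t+\eps}(H_1)-\big((\Id+\eps u)_*\mu_t\big)(H_0)$. By the chain rule and \eqref{e:sub},
\begin{align*}
\eps(\partial_\tau G+\nabla G\cdot v_\tau)&=\partial_sH+\nabla H\cdot\eps\big(v_\tau-u+(1-s)\eps\,Du\,v_\tau\big)\\
&\le|\eps|^q\big(|v_\tau-u|+|\eps|\,\|Du\|_\infty|v_\tau|\big)^q.
\end{align*}
Set $N_u(\tau)=\int|v_\tau-u|^q\dd\mu_\tau$, an integrable function on $[a,b]$. Lemma \ref{l:dual} and Minkowski's inequality give
\[
\frac{\W_q\big(\mu_{t+\eps},(\Id+\eps u)_*\mu_t\big)}{|\eps|}
\le\Big(\int_0^1N_u(t+s\eps)\dd s\Big)^{\frac1q}+|\eps|\,\|Du\|_\infty\Big(\int_0^1N_0(t+s\eps)\dd s\Big)^{\frac1q}.
\]

Choose a countable set $\mathcal U\subset C_c^\infty(\R^n;\R^n)$ that contains $0$ and is dense for the uniform norm; it is then dense in every $L^q(\mu_t;\R^n)$. Almost every $t$ is a Lebesgue point of $N_u$ for all $u\in\mathcal U$, with $N_u(t)$ finite. At such a $t$ the right-hand side above tends to $\|v_t-u\|_{L^q(\mu_t)}$. Since also
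\[
\W_q\big((\Id+\eps u)_*\mu_t,(\Id+\eps v_t)_*\mu_t\big)\le|\eps|\,\|v_t-u\|_{L^q(\mu_t)},
\]
we obtain
\[
\limsup_{\eps\to0}\frac{\W_q\big(\mu_{t+\eps},(\Id+\eps v_t)_*\mu_t\big)}{|\eps|}\le2\inf_{u\in\mathcal U}\|v_t-u\|_{L^q(\mu_t)}=0.
\]
Finally, any $f\in C_c^\infty(\R^n)$ is Lipschitz, so at the same $t$ we have $\mu_{t+\eps}(f)=\int f(x+\eps v_t(x))\dd\mu_t(x)+o(\eps)$. Differentiating at $\eps=0$ by dominated convergence completes the proof of \ref{i:diff}.\qed

\end{document}
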